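\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\title{Bent Delaunay Edges Are Easy to Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite point set has \emph{spread} $\Delta$ if its diameter is $\Delta$
times its smallest interpoint distance.  Erickson showed that in $\R^3$, the
Delaunay triangulation of such a set has complexity $O(\Delta^3)$, and he
asked for a simpler proof.  We give a short and elementary one.  We bend each
Delaunay edge into a circular arc orthogonal to its empty sphere, and we
thicken the middle of the arc into a tube of unit radius.  A single inversion
shows that a point at distance $d$ from the input lies in $O(d)$ tubes, and
the theorem follows by integrating over space.
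\end{abstract}

\section{Introduction}

The Delaunay triangulation of $n$ points in $\R^3$ can have quadratic size,
but the triangulations that arise in meshing and surface reconstruction are
usually far smaller.  One rigorous explanation involves the \emph{spread}
$\Delta$ of the points, that is, their diameter divided by the distance between
their closest pair.  Erickson~\cite{dense} proved that the complexity is
always $O(\Delta^3)$, however many points there are.  Thus \emph{dense} sets,
those with spread $O(n^{1/3})$, have Delaunay triangulations of linear size.
The first open problem in his paper is to simplify the proof.

In Section~\ref{S:main}, we prove the theorem from scratch using three short
lemmas.  The only tools are the basic properties of inversion and the
comparison of volumes.  The argument handles edges of every length, and empty
spheres of every radius, at the same time.  Section~\ref{S:ext} shows that it
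also gives Erickson's bound for the order-$k$ spread.

\medskip
We call two points $p,q\in S$ a \emph{Delaunay edge} of $S$ if some closed
ball has $p$ and $q$ on its boundary and contains no other point of $S$.
Equivalently, their Voronoi cells share a facet.  By Euler's formula, the
complexity of a Voronoi cell is linear in its number of facets, so it suffices
to count Delaunay edges.  The count needs no general position assumption.  If
a degenerate input is triangulated by perturbing its points, the bound applies
to that triangulation too, since a small enough perturbation at most doubles
the spread.

\section{Previous and Related Results}

\subsection{Bounds on Delaunay Complexity}

Linear or nearly linear bounds are known for random points in a
ball~\cite{dwyer} and for well-distributed samples of fixed
polyhedral~\cite{ab} or generic smooth~\cite{abl} surfaces.  In terms of the
spread alone, Erickson~\cite{nice} first proved an upper bound of
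$O(\Delta^4)$.  He also used points on helices to prove a lower bound of
$\Omega(\min\{\Delta^3,n\Delta,n^2\})$, so the exponent $3$ cannot be lowered.

The closest work to ours is the proof in~\cite{dense}, which is the only
earlier proof of the cubic bound that we know.  It begins with two
well-separated clusters and has four stages.  First, acyclicity of Delaunay
depth orders~\cite{acyclic} shows that the edges through a small pixel between
the clusters lie in a thin slab.  Second, a surface area estimate for a slab
with balls removed bounds the number of these edges that have small empty
spheres.  Third, a covering of a space of M\"obius transformations reduces all
other edges to that case.  Fourth, a well-separated pair
decomposition~\cite{wspd} reduces general sets to two clusters, and a charge
to empty balls saves a logarithmic factor.

We keep three ideas from that proof: nearly concurrent edges should be nearly
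coplanar, M\"obius transformations can shrink empty spheres, and edges should
be charged to empty volume.  We use none of its lemmas.  One inequality,
\eqref{eq:key} below, takes the place of the first two stages.  Bending the
edges makes the last two stages unnecessary.

\subsection{Arcs and Inversions}

Our arcs are not new.  They belong to the canonical stratification of Kulkarni
and Pinkall~\cite{kp}, which goes back to Thurston in the plane.  That
construction partitions the complement of a closed set into hyperbolic convex
hulls, one for each maximal empty ball.  It is analyzed by inverting about a
point, which turns empty balls into enclosing balls; see
also~\cite[Section~4.1]{bfmot}.  Lemma~\ref{L:overlap} can be read as a
quantitative form of the fact that these hulls are disjoint.  Inversion was
brought to Voronoi diagrams by Brown~\cite{brown}, and comparing two balls
through their radical plane is standard in the theory of power
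diagrams~\cite{power}.  The proof below relies on no result from these papers.

\section{Counting Delaunay Edges}
\label{S:main}

\begin{theorem}[Erickson \cite{dense}]
\label{T:main}
Every finite set $S\subset\R^3$ with spread $\Delta$ has $O(\Delta^3)$
Delaunay edges.  Hence its Delaunay triangulation has complexity
$O(\Delta^3)$.
\end{theorem}

Scale $S$ so that its closest pair has distance $100$ and its diameter is
$100\Delta$.  Write $|xw|$ for the distance between $x$ and $w$, and $d(y)$
for the distance from a point $y$ to $S$.  The proof has the following steps.

\begin{itemize}
\item In Section~\ref{SS:tubes}, we assign to each Delaunay edge of length
$\ell$ a tube of volume $\Omega(\ell)$, on which $d(y)=\Theta(\ell)$.

\item In Section~\ref{SS:diam}, we show that a point set has few edges that
are nearly diameters of enclosing balls.

\item In Section~\ref{SS:overlap}, we invert about a point $y$.  The edges
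whose tubes contain $y$ become near-diameters, so there are only $O(d(y))$ of
them.

\item In Section~\ref{SS:sum}, we integrate over $y$.
\end{itemize}

Recall that the \emph{inversion} with center $y$ and radius $\lambda$ is the
map $x\mapsto x^*=y+\lambda^2(x-y)/|yx|^2$, which exchanges $y$ and $\infty$.
It satisfies
\[
  |yx^*|=\frac{\lambda^2}{|yx|}
  \qquad\text{and}\qquad
  |x^*w^*|=\frac{\lambda^2\,|xw|}{|yx|\,|yw|}.
\]
We regard lines as circles through $\infty$.  Inversion then preserves circles
and angles, and the circles that become lines are those through $y$.  A sphere
with $y$ inside it is mapped to another sphere with $y$ inside it, and the
outside of the first sphere is mapped to the inside of the second.

\subsection{Bent Edges Stay Far from the Points}
\label{SS:tubes}

For each Delaunay edge $e=pq$, fix a closed ball $B_e$ that has $p$ and $q$ on
its boundary and contains no other point of $S$.  Let $\ell=\ell_e=|pq|\ge
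100$.  Let $\gamma_e$ be the circle that crosses $\partial B_e$ orthogonally
at $p$ and $q$.  (It is tangent to the radii of $B_e$ at these two points, and
it is a line if $pq$ is a diameter.)  The \emph{bent edge} is the arc
$\gamma_e\cap B_e$.  Its \emph{core} consists of its points at distance at
least $\ell/3$ from both $p$ and $q$.  The \emph{tube} $T_e$ is the set of
points within distance $1$ of the core.

\begin{lemma}
\label{L:tube}
The tube $T_e$ has volume at least $\pi\ell/3$.  Every point $y\in T_e$ lies
in the interior of $B_e$, and its distances to $\partial B_e$, to $S$, to $p$,
and to $q$ all lie between $(\ell+1)/10$ and $\ell+1$.
\end{lemma}

\begin{proof}
Any plane orthogonal to the segment $pq$ through its middle third meets the
bent edge, necessarily at a point of the core.  So each such plane meets $T_e$
in area at least $\pi$, which gives the volume bound.

Let $z$ be a point of the core, and invert with center $z$ and radius $1$.
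The circle $\gamma_e$ becomes a line orthogonal to the sphere $(\partial
B_e)^*$, so $p^*q^*$ is a diameter of that sphere.  Since $z$ lies inside the
sphere, every $x\in\partial B_e$ satisfies $|zx^*|\le|p^*q^*|$, or
equivalently,
\[
  |zx|\ \ge\ \frac{|zp|\,|zq|}{\ell}.
\]
The right side is at least $\ell/9$.  Moreover, taking $x=q$ and $x=p$ gives
$|zp|\le\ell$ and $|zq|\le\ell$.

Now suppose $|yz|\le1$.  Then $y$ lies inside $B_e$, at distance at least
$\ell/9-1\ge(\ell+1)/10$ from $\partial B_e$, and hence at least that far from
$S$.  It also lies within distance $\ell+1$ of $p$ and $q$, which belong to
both $\partial B_e$ and $S$.
\end{proof}

\subsection{Near-Diameters Are Rare}
\label{SS:diam}

The next lemma concerns balls that enclose a point set.  Its proof confines
the points to a thin slab and to a thin spherical shell.

\begin{lemma}
\label{L:diam}
Fix a constant $a>0$, and let $r\ge1$.  Let $E$ be a finite set of segments in
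$\R^3$, and let $X$ be the set of their endpoints.  Suppose that distinct
points of $X$ are at least distance $1$ apart, and that for each $e\in E$
there is a sphere such that
\begin{itemize}
\item it passes through the endpoints of $e$, and the rest of $X$ lies
strictly inside it;
\item its radius $\rho_e$ is at most $r$; and
\item its center $c_e$ is within distance $a$ of the midpoint $m_e$ of $e$.
\end{itemize}
Then $|E|=O(r)$.
\end{lemma}

\begin{proof}
Assume $|E|\ge2$.  The function $s_e(x)=\rho_e^2-|xc_e|^2$ is zero at the
endpoints of $e$ and positive on the rest of $X$.  Consider distinct segments
$e=pq$ and $f=p'q'$, and let $t=|c_ec_f|$.  The difference $s_f-s_e$ is an
affine function with gradient $2(c_f-c_e)$, and the vector $m_e-m_f$ is within
$2a$ of $c_e-c_f$.  Therefore
\begin{align}
  s_f(p)+s_f(q)+s_e(p')+s_e(q')
  &= 2(s_f-s_e)(m_e)-2(s_f-s_e)(m_f) \notag\\
  &= 4\,\langle c_f-c_e,\ m_e-m_f\rangle
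  \ \le\ 4t(2a-t). \label{eq:key}
\end{align}
The four terms on the left are nonnegative, and not all of them are zero.  It
follows that $0<t<2a$ and that each term is at most $8at$.

Choose $f,g\in E$ to maximize $D=|c_fc_g|$, so that $0<D<2a$.  Every $x\in X$
is an endpoint of some segment, so by the previous paragraph,
\[
  0\le s_f(x)\le 8aD \qquad\text{and}\qquad 0\le s_g(x)\le 8aD .
\]
Thus $|s_f(x)-s_g(x)|\le 8aD$.  The gradient of $s_f-s_g$ has length $2D$, so
$x$ lies within distance $4a$ of the plane $s_f=s_g$.  We also have $0\le
s_f(x)\le16a^2$.

Place an open ball of radius $1/2$ around each point of $X$.  These balls are
disjoint, and they lie in a slab of width $8a+1$.  Moving a point of $X$ by at
most $1/2$ changes $s_f$ by at most $r+1/4$, so the balls also lie in the
shell $|s_f|\le h$, where $h=16a^2+r+1/4$.  On any plane, $s_f$ is a constant
minus the squared distance to a fixed point of that plane.  So every planar
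section of the shell has area at most $2\pi h$, and the part of the shell
inside the slab has volume at most $2\pi h(8a+1)=O(r)$.  Hence $|X|=O(r)$.

Finally, for any $e=pq\in E$ we have $|m_ec_f|\le a+D<3a$, so $q=2m_e-p$ lies
within distance $6a$ of the point $2c_f-p$.  This leaves $O(1)$ choices of $q$
for each $p\in X$.
\end{proof}

\subsection{Few Tubes Share a Point}
\label{SS:overlap}

\begin{lemma}
\label{L:overlap}
Every point $y\in\R^3$ lies in $O(d(y))$ tubes.
\end{lemma}

\begin{proof}
Let $d=d(y)$, and consider the edges $e=pq$ with $y\in T_e$; we may assume
there is at least one.  By Lemma~\ref{L:tube}, we have $d>10$, the endpoints
of each such edge are within distance $10d$ of $y$, and $y$ lies inside $B_e$
at distance at least $d/10$ from $\partial B_e$.  Invert with center $y$ and
radius~$d$.  We check that the segments $p^*q^*$ and the spheres $(\partial
B_e)^*$ satisfy the hypotheses of Lemma~\ref{L:diam}, with $r=10d$ and
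$a=400$.

Any two distinct endpoints $x$ and $w$ satisfy $|x^*w^*|\ge
d^2|xw|/(10d)^2=|xw|/100\ge1$.  The points of $S\setminus\{p,q\}$ lie outside
$B_e$, so their images lie strictly inside $(\partial B_e)^*$.  This sphere
lies within distance $d^2/(d/10)=10d$ of $y$, so its radius $\rho$ is at most
$10d$.

It remains to show that the center $c$ of this sphere is close to the midpoint
$m$ of $p^*q^*$.  The circle $\gamma_e^*$ crosses the sphere orthogonally at
$p^*$ and $q^*$.  If $\gamma_e^*$ is a line, then $c=m$.  Otherwise, let $o$
be its center and $R$ its radius.  Since $y\in T_e$, some point $z\in\gamma_e$
has $|yz|\le1$.  Then $|yz^*|\ge d^2$, while $|yp^*|\le d$.  Both $z^*$ and
$p^*$ lie on $\gamma_e^*$, so
\[
  R\ \ge\ (d^2-d)/2\ \ge\ d^2/4 .
\]
By orthogonality, the tangents to $\gamma_e^*$ at $p^*$ and $q^*$ meet at $c$.
So the triangle $cp^*o$ has a right angle at $p^*$, and $m$ is the foot of its
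altitude from $p^*$.  Similar triangles give
\[
  |cm|\ =\ \frac{\rho^2}{|co|}\ \le\ \frac{\rho^2}{R}
  \ \le\ \frac{100d^2}{d^2/4}\ =\ 400 .
\]
Lemma~\ref{L:diam} now shows that there are $O(d)$ such edges.
\end{proof}

\subsection{Adding Up the Tubes}
\label{SS:sum}

Give each tube $T_e$ the uniform density $1/\ell_e$.  By Lemma~\ref{L:tube},
every tube has mass at least $\pi/3$, and every tube containing a point $y$
has density at most $2/(\ell_e+1)\le2/d(y)$.  By Lemma~\ref{L:overlap}, the
total density at any point is therefore $O(1)$.  Each tube lies within
distance $100\Delta+1$ of $S$, so all the tubes fit in one ball $U$ of radius
$200\Delta+1$.  If $S$ has $N$ Delaunay edges, then
\[
  \frac{\pi}{3}\,N
  \ \le\ \sum_e\frac{\vol(T_e)}{\ell_e}
  \ =\ \int_U\ \sum_{e\,:\,y\in T_e}\frac1{\ell_e}\ dy
  \ =\ O(\vol(U))
  \ =\ O(\Delta^3).
\]
Theorem~\ref{T:main} is proved. \qed

\section{Extensions and Implications}
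\label{S:ext}

For $2\le k\le|S|$, the \emph{order-$k$ spread} $\Delta_k$ of $S$ is its
diameter divided by the least radius of a ball containing $k$ of its points.
This parameter is insensitive to a few close pairs.  Our proof used the
closest pair distance only for packing and to rule out short edges, so it
adapts directly.

\begin{theorem}[Erickson \cite{dense}]
\label{T:k}
Every finite set $S\subset\R^3$ with order-$k$ spread $\Delta_k$ has
$O(k^2\Delta_k^3)$ Delaunay edges.
\end{theorem}

\begin{proof}
Scale $S$ to have diameter $100\Delta_k$, so that every open ball of radius
$100$ contains fewer than $k$ of its points.  Then $|S|=O(k\Delta_k^3)$, and
there are $O(k^2\Delta_k^3)$ edges shorter than $100$.

Define tubes for the remaining edges; Lemma~\ref{L:tube} holds as before.  The
inversion in Lemma~\ref{L:overlap} shrinks distances between endpoints by a
factor of at most $100$, so each inverted endpoint is at distance less than
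$1$ from fewer than $k$ others.  Each of the two packing bounds in
Lemma~\ref{L:diam} then grows by a factor of $O(k)$: we have $|X|=O(kr)$, and
each point of $X$ is an endpoint of $O(k)$ segments.  So the total density in
Section~\ref{SS:sum} is $O(k^2)$ everywhere.
\end{proof}

The bounds for surface samples and the algorithmic results in~\cite{dense} are
derived from the statements of Theorems~\ref{T:main} and~\ref{T:k}, so they
can rest on the present proof instead.  We have not treated the extensions
in~\cite{dense} to weighted points or to unions of sets with different scales.

\section{Open Problems}

We chose our constants to make the proof easy to check, and the resulting
hidden constant is much larger than Erickson's.  What is the true constant?

Erickson~\cite{nice} conjectured that $n$ points with spread $\Delta$ have
$O(n\Delta)$ Delaunay edges, which would improve Theorem~\ref{T:main} when
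$n=o(\Delta^2)$.  Our volume argument makes no use of $n$.  Can it exploit the
fact that all the tubes emanate from only $n$ points?

Finally, the bound conjectured in~\cite{dense} for dimension $j$ is
$O(\Delta^j)$.  Tubes make sense in any dimension, but the proof of
Lemma~\ref{L:diam} gives only $O(r^{j-2})$ near-diameters in $\R^j$.  Our
integral needs $O(r)$, so for $j\ge4$ another idea is required even to count
edges.

\end{document}
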